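\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\nug}{\widehat{\nu}}
\newcommand{\sg}{\widehat{\sigma}}
\newcommand{\etg}{\widehat{\eta}}

\begin{document}

\title[One-weight inequality for the Bergman projection]{A short proof of the
one-weight inequality for the Bergman projection and a doubling weight}
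\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $1<p<\infty$, let $\om$ be a radial weight on the unit disc, and let $\nu$ be a
radial doubling weight. Pel\'aez, de la Rosa and R\"atty\"a proved that the Bergman
projection $P_\om$ is bounded on $L^p_\nu$ if and only if the maximal projection
$P^+_\om$ is, and they described this situation both by moments and by tail
integrals. We give a short self-contained proof of their theorem. The one kernel
estimate that is needed follows from Parseval's identity and first differences of the
coefficients. On a suitable sequence of annuli, $P^+_\om$ is then dominated by
convolution with a geometric sequence.
\end{abstract}

\maketitle

\section{Introduction and previous results}

Let $\D$ be the unit disc and $dA$ the area measure on it, normalized to have mass
one. By a radial weight we mean an integrable function $\eta\ge0$ on $\D$ which
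depends only on $|z|$ and whose tail integrals
$$
\etg(r)=\int_r^1\eta(s)s\,ds,\quad 0\le r<1,
$$
are all positive. The weight itself may vanish on large sets. Its moments are
denoted by
$$
\eta[x]=\int_0^1s^x\eta(s)s\,ds,\quad 0\le x<\infty,
$$
so that $\eta[x]$ is the number written $\eta_{x+1}$ in \cite{PRR}. For a measurable
function $f$ and $1\le p<\infty$ we put
$$
M_p^p(r,f)=\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|^p\,dt,\qquad
\|f\|_{L^p_\eta}^p=\int_\D|f|^p\eta\,dA=2\int_0^1M_p^p(s,f)\eta(s)s\,ds.
$$

The analytic functions in $L^2_\om$, where $\om$ is a radial weight, form a Hilbert
space with reproducing kernel $B(\overline{z}\zeta)$, where
$$
B(z)=\sum_{n=0}^\infty a_nz^n,\qquad a_n=\frac1{2\om[2n]}.
$$
The Bergman projection and the maximal Bergman projection are the operators
$$
P_\om f(z)=\int_\D f(\zeta)B(z\overline{\zeta})\om(\zeta)\,dA(\zeta),\qquad
P^+_\om f(z)=\int_\D f(\zeta)|B(z\overline{\zeta})|\om(\zeta)\,dA(\zeta).
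$$
We are concerned with their boundedness on $L^p_\nu$ for a second radial weight
$\nu$. The case $\nu=\om$ is a problem of Dostani\'c \cite{Dos}, which was recently
settled by Li and Wang \cite{LW} after the work of Pel\'aez and R\"atty\"a
\cite{PR21}.

We write $\eta\in\DD$ if $\etg(r)\le C\etg\left(\frac{1+r}2\right)$ on $[0,1)$ for
some $C\ge1$. We write $\eta\in\Dd$ if
$\etg(r)\ge C\etg\left(1-\frac{1-r}K\right)$ on $[0,1)$ for some $C,K>1$. The
doubling weights are those in $\DDD=\DD\cap\Dd$.\footnote{In \cite{PRR} the tails are
$\int_r^1\eta(s)\,ds$ and the two inequalities are imposed only near $r=1$. The
classes are the same. Indeed, the quotient of the two tails tends to $1$ as
$r\to1^-$, and an inequality valid on $[r_0,1)$ extends to $[0,1)$ on enlarging $C$
in the case of $\DD$, and on replacing $K$ by $K/(1-r_0)$ in the case of $\Dd$.}
For $1<p<\infty$ and $p'=p/(p-1)$, let $\sigma=\om^{p'}\nu^{-p'/p}$, with the
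understanding that $\sigma=0$ where $\om=0$, and $\sigma=\infty$ where $\nu=0<\om$.
Define
$$
D_p(\om,\nu)=\sup_{n\in\N\cup\{0\}}
\frac{\nu[np]^{\frac1p}\,\sigma[np']^{\frac1{p'}}}{\om[2n]},\qquad
A_p(\om,\nu)=\sup_{0\le r<1}\frac{\nug(r)^{\frac1p}\,\sg(r)^{\frac1{p'}}}{\omg(r)}.
$$
If either quantity is finite, then $\sigma$ is integrable, and hence
$\om=\nu^{1/p}\sigma^{1/p'}$ almost everywhere. H\"older's inequality will always be
applied to this factorization.

The following is the main result of Pel\'aez, de la Rosa and R\"atty\"a
\cite[Theorem~2]{PRR}.

\begin{lettertheorem}\label{thm:main}
Suppose that $1<p<\infty$, $\om$ is a radial weight and $\nu\in\DDD$. Then each of
the conditions below implies the other three:
\begin{itemize}
\item[\rm(i)] $P_\om$ is bounded on $L^p_\nu$;
\item[\rm(ii)] $P^+_\om$ is bounded on $L^p_\nu$;
\item[\rm(iii)] $D_p(\om,\nu)<\infty$;
\item[\rm(iv)] $A_p(\om,\nu)<\infty$ and $\om\in\DD$.
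\end{itemize}
\end{lettertheorem}

The difficulty lies in (iv)$\Rightarrow$(ii). In \cite{PRR} this implication is
reduced to \cite[Theorem~13]{PR21}, by way of a further class of weights
$\mathcal M$ and the identity $\DDD=\DD\cap\mathcal M$ of \cite[Theorem~3]{PR21}.
The theorem quoted there is proved by a Schur test under an auxiliary condition of
Hardy type, and it depends in turn on the estimates for the integral means of the
kernel in \cite[Theorem~1]{PR16}. The same inequality is related to a Calder\'on
operator in \cite{MOPR}. A more direct route to the integral means was found by
Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW}. They prove a sharp pointwise bound for
the kernel by using Fa\`a di Bruno's formula and finite differences whose order
depends on the weight; see \cite{LW} for another proof. From that bound Duan, Hong,
Wang and Wang \cite[Theorem~3]{DHWW} derive a theorem of B\'ekoll\'e--Bonami type for
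$P_\om$ with $\om\in\DDD$, in which the weight of the Lebesgue space need not be
radial.

Our purpose is to prove Theorem~\ref{thm:main} without any of these results. We use
only the inequalities of H\"older and Minkowski and Parseval's identity. Two
observations make this possible.

The first is that no pointwise information about the kernel is required. The
coefficients of $(1-z)B'(z)$ are at most a constant times $a_{n+1}$, and so the
Cauchy--Schwarz inequality and Parseval's identity give the right bound for
$M_1(r,B')$. The bound itself is a special case of \cite[Theorem~1]{PR16}.
Controlling an $L^1$-norm by two $L^2$-norms in this way is the classical device of
Bernstein, Carlson and Beurling, and multiplication of this kernel by $1-z$ occurs in
\cite[Lemma~5]{PR24} and \cite{PRWW}.

The second is that, under (iv), the tails of $\nu$, $\om$ and $\sigma$ all decay
geometrically along the radii $1-K^{-k}$ once $K$ is large. The part of $P^+_\om$
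that acts from the $k$th annulus to the $l$th then has norm at most a constant times
$\lambda^{|k-l|}$ for some $\lambda<1$, and it only remains to sum a geometric
series.

Section~\ref{s:nec} contains the implications (i)$\Rightarrow$(iii)$\Rightarrow$(iv).
The ideas there are known, and we include the proofs so that the paper is complete.
In Section~\ref{s:main} we prove (iv)$\Rightarrow$(ii) and deduce the theorem.

Throughout, $a\lesssim b$ means that $a\le Cb$ for a constant $C$ that depends only
on $p$ and the weights.

\section{Necessary conditions}\label{s:nec}

We pass between tails and moments by means of the elementary inequalities
\begin{equation}\label{eq:trivial}
r^x\,\etg(r)\le\eta[x]\quad(0\le r<1,\ x\ge0),\qquad
r^{-\frac2{1-r}}\le16\quad\left(\tfrac12\le r<1\right),
\end{equation}
and the following standard lemma, see \cite[Lemma~2.1]{Pel}. The absorption argument
in the second half of its proof can also be found in \cite[Section~2]{LW}.

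\begin{lemma}\label{lem:moments}
A radial weight $\eta$ belongs to $\DD$ if and only if $\eta[x]\lesssim\eta[qx]$ on
$[0,\infty)$ for some, and then for every, fixed $q>1$. In this case
\begin{equation}\label{eq:moment-tail}
\eta\left[\tfrac1{1-r}\right]\lesssim\etg(r),\quad 0\le r<1.
\end{equation}
\end{lemma}

\begin{proof}
The moments decrease, so iteration shows that the value of $q$ is immaterial. They
are also positive, so only large $x$ matter.

Let $\eta\in\DD$ with constant $C$, and let $x=1/(1-r)$. Where
$2^{k-1}<x(1-s)\le2^k$ we have $s^x\le e^{-2^{k-1}}$, and the integral of $\eta(s)s$
over this set is at most $C^k\etg(r)$. Hence
$$
\eta[x]\le\Big(1+\sum_{k=1}^\infty C^ke^{-2^{k-1}}\Big)\etg(r),
$$
which is \eqref{eq:moment-tail}. For $x\ge2$ we have $\etg(r)\le16\eta[2x]$ by
\eqref{eq:trivial}, and thus $\eta[x]\lesssim\eta[2x]$.

Conversely, let $\eta[x]\le C\eta[2x]$ for all $x\ge0$. Given $r$, take
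$x=\log(2C)/(1-r)$, so that $Cr^x\le\frac12$. Splitting the integral at $r$ gives
$$
\eta[2x]\le\etg(r)+r^x\eta[x]\le\etg(r)+\tfrac12\eta[2x].
$$
Therefore $\eta\left[\frac1{1-r}\right]\lesssim\eta[2x]\le2\etg(r)$, which is again
\eqref{eq:moment-tail}. Applying it at $\frac{1+r}2$ and using \eqref{eq:trivial}, we
get $\etg(r)\le16\eta\left[\frac2{1-r}\right]\lesssim\etg\left(\frac{1+r}2\right)$
for $r\ge\frac12$. Hence $\eta\in\DD$.
\end{proof}

The test functions in the next proof, and the use of H\"older's inequality to
transfer doubling from $\nu$ to $\om$, follow \cite[Proposition~8]{PRR}. For
$\nu=\om$, part (a) is due to Dostani\'c \cite{Dos}.

\begin{proposition}\label{prop:nec}
Let $1<p<\infty$, and let $\om$ and $\nu$ be radial weights.
\begin{itemize}
\item[\rm(a)] If $P_\om$ is bounded on $L^p_\nu$ with norm $N$, then
$D_p(\om,\nu)\le N$.
\item[\rm(b)] If $D_p(\om,\nu)<\infty$ and $\nu\in\DD$, then $\om\in\DD$ and
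$A_p(\om,\nu)<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix $n\in\N\cup\{0\}$ and $\e>0$, and define the bounded function
$$
f(se^{it})=\varphi(s)e^{int},\qquad
\varphi(s)=\left(\frac{s^n\om(s)}{\nu(s)+\e}\right)^{\frac{p'}p}
\chi_{\{\om\le1/\e\}}(s).
$$
Set
$$
J_\e=\int_0^1\varphi(s)s^n\om(s)s\,ds=\int_0^1\varphi(s)^p(\nu(s)+\e)s\,ds<\infty.
$$
Termwise integration gives $P_\om f(z)=J_\e z^n/\om[2n]$, while
$\|f\|^p_{L^p_\nu}\le2J_\e$. Consequently
$\nu[np]^{1/p}J_\e^{1/p'}\le N\om[2n]$. As $\e$ decreases to $0$, $J_\e$ increases to
$\sigma[np']$, and (a) follows.

(b) H\"older's inequality, Lemma~\ref{lem:moments} for $\nu$, and the hypothesis give
$$
\om\left[\tfrac{3n}2\right]
\le\nu\left[\tfrac{np}2\right]^{\frac1p}\sigma[np']^{\frac1{p'}}
\lesssim\nu[np]^{\frac1p}\sigma[np']^{\frac1{p'}}\lesssim\om[2n],\quad n\in\N.
$$
If $x\ge24$ and $n=\lfloor 2x/3\rfloor$, then $3n/2\le x$ and $2n\ge5x/4$. Thus
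$\om[x]\lesssim\om[5x/4]$, and $\om\in\DD$ by Lemma~\ref{lem:moments}.

Now let $\frac12\le r<1$ and $n=\lfloor\frac1{1-r}\rfloor$, so that
$\frac1{1-r}\le2n\le\frac2{1-r}$. By \eqref{eq:trivial} and \eqref{eq:moment-tail},
$$
\nug(r)^{\frac1p}\sg(r)^{\frac1{p'}}
\le r^{-2n}\nu[np]^{\frac1p}\sigma[np']^{\frac1{p'}}
\le16D_p(\om,\nu)\,\om[2n]\lesssim\omg(r).
$$
For $r<\frac12$ the left-hand side is at most $D_p(\om,\nu)\om[0]\lesssim\omg(r)$.
Hence $A_p(\om,\nu)<\infty$.
\end{proof}

\section{Proof of the main result}\label{s:main}

We start with the kernel.

\begin{lemma}\label{lem:kernel}
If $\om\in\DD$, then
$$
M_1(r,B')\lesssim\frac1{(1-r)\,\omg(r)},\quad 0\le r<1.
$$
\end{lemma}

\begin{proof}
We have $(1-z)B'(z)=\sum_{n=0}^\infty c_nz^n$, where
$$
c_n=(n+1)a_{n+1}-na_n
=a_{n+1}\left(1+\frac{n(\om[2n]-\om[2n+2])}{\om[2n]}\right).
$$
Since $ns^n(1-s^2)\le2$ on $[0,1]$, Lemma~\ref{lem:moments} yields
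$$
0\le n(\om[2n]-\om[2n+2])\le2\om[n]\lesssim\om[2n].
$$
Thus $0<c_n\lesssim a_{n+1}$.

Let $\rho=\frac{3+r}4$. Then $r\le\rho^4$ by Bernoulli's inequality, and
$\omg(r)\lesssim\omg(\rho)$ because $\om\in\DD$. The first inequality in
\eqref{eq:trivial}, used at $\rho$, now gives
$$
c_nr^n\lesssim\frac{\rho^{4n}}{\rho^{2n+2}\,\omg(\rho)}
\lesssim\frac{\rho^{2n}}{\omg(r)}.
$$
Write $B'(z)$ as the product of $(1-z)^{-1}$ and $(1-z)B'(z)$. By the
Cauchy--Schwarz inequality and Parseval's identity,
\[
M_1(r,B')^2\le\frac1{1-r^2}\sum_{n=0}^\infty c_n^2r^{2n}
\lesssim\frac1{(1-r^2)(1-\rho^4)\,\omg(r)^2}
\le\frac4{(1-r)^2\,\omg(r)^2}.\qedhere
\]
\end{proof}

In the next proof, the decay of $\omg$ is obtained as in \cite[Lemma~9(iii)]{PRR},
and that of $\sg$ by the use of H\"older's inequality which is familiar from the
theory of Muckenhoupt weights.

\begin{proposition}\label{prop:suff}
Let $1<p<\infty$, $\om\in\DD$ and $\nu\in\Dd$. If $A_p(\om,\nu)<\infty$, then
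$P^+_\om$ is bounded on $L^p_\nu$.
\end{proposition}

\begin{proof}
Write $A=A_p(\om,\nu)$. By H\"older's inequality, $A\ge1$ and
$L^p_\nu\subset L^1_\om$, so the integral defining $P^+_\om f$ converges absolutely
for $f\in L^p_\nu$. Iterating the definition of $\Dd$, we find $K>1$ such that
$\nug\left(1-\frac{1-r}K\right)\le(2A)^{-p}\nug(r)$ on $[0,1)$. For
$k\in\N\cup\{0\}$ put $r_k=1-K^{-k}$, $I_k=[r_k,r_{k+1})$ and
$$
V_k=\nug(r_k)^{\frac1p},\qquad S_k=\sg(r_k)^{\frac1{p'}},\qquad W_k=\omg(r_k).
$$
These sequences are non-increasing. We have $V_{k+1}\le V_k/(2A)$ by the choice of
$K$, and $W_k\le V_kS_k\le AW_k$ by H\"older's inequality and the definition of $A$.

\medskip

\noindent\textbf{Step 1. The three sequences decay geometrically.} First,
\begin{equation}\label{eq:W}
W_{k+1}\le V_{k+1}S_{k+1}\le\frac{V_kS_k}{2A}\le\frac{W_k}2.
\end{equation}
This and H\"older's inequality on $I_k$ give
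$$
\frac{V_kS_k}{2A}\le\frac{W_k}2\le W_k-W_{k+1}
\le V_k\left(S_k^{p'}-S_{k+1}^{p'}\right)^{\frac1{p'}},
$$
and therefore $S_{k+1}^{p'}\le\big(1-(2A)^{-p'}\big)S_k^{p'}$. So there is
$\lambda\in(0,1)$ with $V_{k+1}\le\lambda V_k$ and $S_{k+1}\le\lambda S_k$ for all
$k$. It follows that
\begin{equation}\label{eq:decay}
V_lS_k\le\lambda^{|k-l|}V_mS_m\le A\lambda^{|k-l|}W_m,\qquad m=\min\{k,l\}.
\end{equation}

\medskip

\noindent\textbf{Step 2. The kernel on a pair of annuli.} Let $r\in I_l$, $s\in I_k$
and $m=\min\{k,l\}$. Then $rs\le r_{m+1}$. Since $B(0)=1/(2W_0)$ and
$\int_{I_j}\frac{dt}{1-t}=\log K$, Lemma~\ref{lem:kernel} and \eqref{eq:W} yield
\begin{equation}\label{eq:kernel}
M_1(rs,B)\le B(0)+\int_0^{r_{m+1}}M_1(t,B')\,dt
\lesssim\sum_{j=0}^{m+1}\frac1{W_j}\le\frac2{W_{m+1}}\lesssim\frac1{W_m},
\end{equation}
where the last inequality holds because $\om\in\DD$.

\medskip

\noindent\textbf{Step 3. Summation.} For $f\in L^p_\nu$ set
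$$
x_k=\left(\int_{I_k}M_p^p(s,f)\nu(s)s\,ds\right)^{\frac1p},\qquad
y_l=\left(\int_{I_l}M_p^p(r,P^+_\om f)\nu(r)r\,dr\right)^{\frac1p}.
$$
In polar coordinates the angular integral in $P^+_\om f$ is a convolution. Hence
Minkowski's inequality, followed by \eqref{eq:kernel} and H\"older's inequality on
each $I_k$, shows that
$$
M_p(r,P^+_\om f)\le2\int_0^1M_1(rs,B)M_p(s,f)\om(s)s\,ds
\lesssim\sum_{k=0}^\infty\frac{S_kx_k}{W_{\min\{k,l\}}},\quad r\in I_l.
$$
Together with \eqref{eq:decay} this gives
$$
y_l\le V_l\sup_{r\in I_l}M_p(r,P^+_\om f)
\lesssim\sum_{k=0}^\infty\lambda^{|k-l|}x_k.
$$
Convolution with the summable sequence $(\lambda^{|j|})_{j\in\mathbb Z}$ is bounded
on $\ell^p$, and so
\[
\|P^+_\om f\|^p_{L^p_\nu}=2\sum_{l=0}^\infty y_l^p
\lesssim2\sum_{k=0}^\infty x_k^p=\|f\|^p_{L^p_\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $|P_\om f|\le P^+_\om|f|$ gives (ii)$\Rightarrow$(i), and
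Proposition~\ref{prop:nec}(a) gives (i)$\Rightarrow$(iii). Since $\nu\in\DD$,
Proposition~\ref{prop:nec}(b) gives (iii)$\Rightarrow$(iv). Since $\nu\in\Dd$,
Proposition~\ref{prop:suff} gives (iv)$\Rightarrow$(ii).
\end{proof}

\end{document}
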